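\documentclass[10pt,pra,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{\bf Spontaneous Localization of a Mirror: the Exact Visibility and its
Largest Possible Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adler, Bassi, and Ippoliti calculated the fringe visibility of the mirror
superposition experiment of Marshall {\it et al} for a homogeneous cube, to
leading order in the small displacement expansion of the CSL collapse model.
We calculate it without that expansion, for any rigid mirror, any harmonic
environment, and any initial state. We then find the largest effect that CSL
can have, over all mirrors. For $N$ nucleons with number density at most $D_2$,
we prove that the stochasticity parameter obeys $\eta\le c\lambda rD_2N$, where
$\lambda$ and $r$ are the CSL rate and length and the constant $c=8.019\ldots$
is the best possible. For a thick body whose density is confined between two
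positive values, we prove that a periodic stack with two unequal layer
thicknesses maximizes $\eta/N$ among all three dimensional structures, up to an
explicit surface term. The same limits apply to the test masses used in force
noise searches for collapse. Two appendices supply the elementary estimates and
the existence argument used in the proof.
\end{abstract}
\maketitle

\section{Introduction}

Mechanical oscillators have become a principal tool for testing the
superposition principle at large masses. In the interferometer proposed by
Marshall, Simon, Penrose, and Bouwmeester \cite{marshall}, one photon displaces
a small suspended mirror, and the revival of the photon's fringes after a
mechanical period shows whether the mirror has stayed coherent. Collapse models
\cite{grw,gpr,review}, in particular continuous spontaneous localization (CSL),
predict an incomplete revival.

Adler, Bassi, and Ippoliti \cite{letter,abi} obtained the size of this effect
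in two steps. They solved for the visibility of an undamped mirror starting in
its ground state, keeping the term of the CSL equation that is quadratic in the
displacement. They then evaluated the coefficient $\eta$ of this term for a
homogeneous cube, and found a loss of visibility of about $2\times10^{-9}$.
Friction and temperature were added to the first step, within a quadratic
Markovian master equation, by Bern\'ad, Di\'osi, and Geszti \cite{bdg}.

The second step has proved to depend strongly on how the body is built.
Nimmrichter, Hornberger, and Hammerer \cite{nhh} evaluated $\eta$ for cuboids,
discs, and spheres. Carlesso, Vinante, and Bassi \cite{cvb} showed that
alternating layers of two materials can raise it by almost two orders of
magnitude. They optimized such stacks numerically for three ratios of the layer
thicknesses, and a layered mass was then used in a cantilever experiment
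\cite{vinante}. Di\'osi \cite{diosi} explained the gain as a surface effect and
pointed out that cavities produce it too; see also Refs.~\cite{fb,abc}, and
Ref.~\cite{altamura} for rotations. These works evaluate or compare chosen
families of bodies. To our knowledge, it has not been determined how large
$\eta$ can be, or whether some other structure does better than layers.

Our aim is to answer these two questions, and so to replace the estimate of
Ref.~\cite{abi} by a sharp limit valid for every rigid mirror. In Section II we
set up the problem. In Section III we solve for the visibility in the
unexpanded CSL model, by adapting known methods. In Section IV we reduce the
maximization of $\eta$ to a problem in one dimension. Section V, which contains
the main new argument, solves that problem. In Section VI we deduce the sharp
bounds on $\eta$, and in Section VII we apply them to the mirror experiment and
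to layered test masses. Appendix A lists the properties of the Gaussian that we
use, and Appendix B shows that a maximum needed in Section V is attained.

\section{Basic formalism}

Let $q$ be the center of mass coordinate, along the $z$ axis, of a mirror of
mass $M$ placed in arm $A$. We take the Hamiltonian
\begin{equation}\label{H}
H=\hbar\omega_c(a_A^\dagger a_A+a_B^\dagger a_B)+H_m
-\hbar g(t)\,a_A^\dagger a_A\,q .
\end{equation}
Here $H_m$ is any quadratic Hamiltonian for the center of mass and an arbitrary
finite number of environmental oscillators. No weak coupling or Markov
approximation is made for the environment. The Heisenberg operator $q(t)$
generated by $H_m$ is linear in the canonical variables, so that the response
function
\begin{equation}\label{chi}
\chi(t,s)=\frac{i}{\hbar}[q(t),q(s)]
\end{equation}
is a real $c$-number. The photon starts in an equal superposition of the two
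arms. The mirror and its environment start in an arbitrary joint state
$\rho_0$. The visibility is $\nu=|f|$, where $f={\rm Tr}\,\rho_{OD}$ and
$\frac12\rho_{OD}$ is the matrix element of the density matrix between the
photon states in arms $A$ and $B$.

As in Ref.~\cite{abi}, we treat the mirror as a rigid body with a nucleon
number density $D({\bf x})$. We assume that $D$ is measurable, has bounded
support, and obeys
\begin{equation}\label{D}
0\le D\le D_2,\qquad \int d^3x\,D=N=M/m_0 ,
\end{equation}
with $m_0$ the nucleon mass. CSL damps the matrix element of $\rho$ between
center of mass positions a distance $d$ apart at the rate \cite{gpr,review}
\begin{equation}\label{Gamma}
\Gamma(d)=\frac{\gamma}{2}\int d^3x\,[F({\bf x}+d\,\hat{\bf z})-F({\bf x})]^2 ,
\end{equation}
where $F$ is the convolution of $D$ with
$(2\pi r^2)^{-3/2}e^{-{\bf x}^2/2r^2}$. The length $r$ is the $\alpha^{-1/2}$
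of Ref.~\cite{abi}, and we write $\gamma=(4\pi r^2)^{3/2}\lambda$. In terms of
the Fourier transform $\hat D$, Plancherel's formula gives
\begin{equation}\label{mu}
\Gamma(d)=\int dk\,\mu(k)(1-\cos kd),\qquad
\mu(k_z)=\gamma\int\frac{d^2k_\perp}{(2\pi)^3}\,
e^{-r^2{\bf k}^2}|\hat D({\bf k})|^2 .
\end{equation}
The function $\mu$ is even and nonnegative, with a finite integral $R$. The
ensemble averaged density matrix therefore obeys
\begin{equation}\label{master}
\frac{d\rho}{dt}=-\frac{i}{\hbar}[H,\rho]
+\int dk\,\mu(k)\left(e^{ikq}\rho\,e^{-ikq}-\rho\right).
\end{equation}
Expanding the exponentials to second order turns the last term into the
$-\frac12\eta[q,[q,\rho]]$ of Ref.~\cite{abi}, with
\begin{equation}\label{eta}
\eta=\int dk\,k^2\mu(k)
=\gamma\int\frac{d^3k}{(2\pi)^3}\,k_z^2e^{-r^2{\bf k}^2}|\hat D({\bf k})|^2 .
\end{equation}
We have two tasks: to obtain $f$ from Eq.~(\ref{master}) as it stands, and to
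maximize the resulting damping over $D$.

\section{Solution for the visibility by a Poisson unravelling}

Reference \cite{abi} unravels the quadratic equation by a random force. We use
instead the known representation of translation covariant decoherence by random
momentum kicks \cite{vacchini}. The outcome is the counterpart, for the present
problem, of the free particle solution of Ref.~\cite{grw}.

Iterating Eq.~(\ref{master}) in the term $e^{ikq}\rho e^{-ikq}$ gives a series
that converges in trace norm, from which
\begin{equation}\label{dyson}
f(t)=e^{-Rt}\sum_{n=0}^\infty\int_{0<s_1<\dots<s_n<t}
\prod_{j=1}^n ds_j\,dk_j\,\mu(k_j)\;{\rm Tr}\,[\rho_0U_B^\dagger(t)U_A(t)] .
\end{equation}
Here $U_B$ is the evolution under $H_m$ interrupted by the kicks $e^{ik_jq}$ at
the times $s_j$, and $U_A$ is the evolution under $H_m-\hbar gq$ interrupted by
the same kicks. The operator $W=U_B^\dagger U_A$ does not change at a kick, and
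between kicks it satisfies
\begin{equation}\label{W}
\frac{dW}{dt}=ig(t)\,(U_B^\dagger qU_B)\,W .
\end{equation}
By Eq.~(\ref{chi}), $e^{-ikq(s)}q(t)e^{ikq(s)}=q(t)+\hbar k\chi(t,s)$. Applying
this once for each kick, we get
\begin{equation}
U_B^\dagger(t)\,q\,U_B(t)=q(t)+\hbar\sum_{s_j<t}k_j\chi(t,s_j).
\end{equation}
The kicks thus enter Eq.~(\ref{W}) only through a $c$-number. If $W_0$ is the
solution without kicks, then
\begin{equation}\label{d}
W(t)=W_0(t)\,e^{i\sum_jk_jd(s_j)},\qquad
d(s)=\hbar\int_s^tdt'\,g(t')\chi(t',s).
\end{equation}
The series (\ref{dyson}) now sums to
$f_0\exp[-Rt+\int_0^tds\int dk\,\mu(k)e^{ikd(s)}]$, where
$f_0={\rm Tr}\,\rho_0W_0$ is the prediction of standard quantum mechanics,
environment included. Since $\mu$ is even, this is
\begin{equation}\label{vis}
f(t)=f_0(t)\,e^{-\Lambda},\qquad \Lambda=\int_0^tds\,\Gamma\big(d(s)\big).
\end{equation}
The exponent $\Lambda$ does not depend on $\rho_0$. In particular, the thermal
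spread of the mirror need not be small compared with $r$.

The inequalities $y^2/2-y^4/24\le1-\cos y\le y^2/2$ give
\begin{equation}\label{sandwich}
\frac{\eta}{2}\int_0^tds\,d(s)^2-\frac{\zeta}{24}\int_0^tds\,d(s)^4
\;\le\;\Lambda\;\le\;\frac{\eta}{2}\int_0^tds\,d(s)^2 ,
\end{equation}
with $\zeta=\int dk\,k^4\mu(k)$. Using
$k_z^4e^{-r^2{\bf k}^2}\le4e^{-2}r^{-4}$ and $\int D^2\le D_2N$, we have for
every mirror
\begin{equation}\label{zeta}
\zeta\le4e^{-2}(4\pi)^{3/2}\lambda D_2N/r\le 24.2\,\lambda D_2N/r .
\end{equation}

For an isolated mirror of frequency $\omega_m$ and constant $g$, put
$\sigma=(\hbar/2M\omega_m)^{1/2}$, $\kappa=g\sigma/\omega_m$, and
$\ell=4\kappa\sigma$. Then $\chi(t,s)=\sin\omega_m(t-s)/M\omega_m$ and
$d(s)=\frac12\ell[1-\cos\omega_m(t-s)]$, so that the right side of
Eq.~(\ref{sandwich}) becomes
\begin{equation}\label{old}
\frac{3}{16}\eta\ell^2\left(t-\frac{4\sin\omega_mt}{3\omega_m}
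+\frac{\sin2\omega_mt}{6\omega_m}\right).
\end{equation}
This is the exponent found in Ref.~\cite{abi}, which is thus an upper bound on
the exact one for displacements of any size.

\section{Reduction of the stochasticity parameter to one dimension}

We measure lengths along $z$ by $x=z/2r$ and set $\phi(x)=e^{-x^2}$. For a
bounded function $v$ of compact support, define
\begin{equation}\label{Q}
Q[v]=-\int dx\,dy\,\phi''(x-y)v(x)v(y)
=\int\frac{dk}{2\pi}\sqrt\pi\,k^2e^{-k^2/4}|\hat v(k)|^2 .
\end{equation}
In Eq.~(\ref{eta}) we replace $e^{-r^2{\bf k}_\perp^2}$ by 1 and apply
Plancherel's formula in the transverse variables. With
$v_{{\bf x}_\perp}(x)=D({\bf x}_\perp,2rx)$, the result is
\begin{equation}\label{reduce}
\eta\le4\pi\lambda r^2\int d^2x_\perp\,Q[v_{{\bf x}_\perp}] .
\end{equation}

Little is lost in this step for a wide layered body. If the profile is the same
function $v$ everywhere over a square of side $S$, Eq.~(\ref{eta}) factorizes
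to give
\begin{equation}\label{product}
\eta=4\pi\lambda r^2S^2\tau^2Q[v],\qquad
\tau=\int_{-S}^Sdy\,\frac{e^{-y^2/4r^2}}{2\sqrt\pi\,r}
\left(1-\frac{|y|}{S}\right)\ge1-\frac{2r}{\sqrt\pi S}.
\end{equation}
The indicator function of an interval of length $a$ has $Q=2[1-\phi(a)]$. A
cube of density $D_0$ and side $S\gg r$ therefore has
\begin{equation}\label{cube}
\eta\simeq8\pi\lambda r^2S^2D_0^2=\gamma S^2D_0^2(\alpha/\pi)^{1/2},
\end{equation}
in agreement with Eq.~(54) of Ref.~\cite{abi}.

To treat the interior of a thick body, consider a measurable function $u$ of
period $L$ with $0\le u\le1$. We think of $u=1$ as a heavy material and of
$u=0$ as a light one, with density ratio $0<\epsilon\le1$. The quadratic form
and the mass per period are
\begin{align}
Q_L[u]&=-\int_0^Ldx\int_{-\infty}^\infty dy\,\phi''(x-y)u(x)u(y)
=L\sum_{k\in2\pi{\mathbb Z}/L}\sqrt\pi\,k^2e^{-k^2/4}|u_k|^2,\label{QL}\\
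C_L[u]&=\int_0^Ldx\,[u+\epsilon(1-u)],\qquad \epsilon L\le C_L\le L,\label{CL}
\end{align}
where $u_k$ are the Fourier coefficients. Since $k^2e^{-k^2/4}\le4/e$ and
$\sum_{k\ne0}|u_k|^2\le1/4$, we have the crude bound
\begin{equation}\label{crude}
Q_L[u]\le(\sqrt\pi/e)L<0.653\,L .
\end{equation}

Suppose that $u$ alternates between 1 and 0 on layers of thicknesses
$l_1,\dots,l_{2n}$, repeated periodically. Then $u'$ is a sum of delta functions
of alternating sign, and integration by parts gives
\begin{equation}\label{layers}
Q_L=2n+2\sum_{m\ge1}(-1)^m\sum_{i=1}^{2n}\phi(l_i+\dots+l_{i+m-1}).
\end{equation}
For a simple stack, with one heavy layer $a$ and one light layer $b$ in a period
$p=a+b$, this is
\begin{equation}\label{stack}
Q_{\rm s}(a,b)=2[1-\phi(a)]-2\sum_{m\ge1}\Delta_m,\qquad
\Delta_m=\phi(mp-a)-2\phi(mp)+\phi(mp+a).
\end{equation}
When $b\ge1.4$, every $\Delta_m$ is nonnegative because $\phi$ is convex beyond
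$1/\sqrt2$. We define
\begin{equation}\label{beta}
\beta(\epsilon)=\max_{a\ge0.85,\;b\ge1.4}\frac{Q_{\rm s}(a,b)}{a+\epsilon b},
\end{equation}
where the maximum exists since $0<Q_{\rm s}\le2$ on this domain.

\section{Solution of the one dimensional problem}

In this section we prove that, for every period $L$ and every $0\le u\le1$,
\begin{equation}\label{main}
Q_L[u]\le\beta(\epsilon)\,C_L[u].
\end{equation}
Periodicity of optimal patterns is often proved by reflection positivity
\cite{gll}, but the Gaussian lacks the complete monotonicity that this method
uses. Another known route is convexity in the spacings
\cite{ventevogel,bkn}, but Eq.~(\ref{layers}) is not concave when the layers are
thin. We shall show that a maximizer has no thin layers, and that concavity
holds on the region that remains. All numerical inequalities are collected in
Appendix A.

Let $\beta_*$ be the supremum of $Q_L/C_L$ over all $L$ and $u$. Clearly
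$\beta_*\ge\beta$, and Eq.~(\ref{crude}) gives $\epsilon\beta_*\le0.653$. Fix
$0<\delta<0.007$ and set $\beta'=\beta_*+\delta$, so that
\begin{equation}\label{pressure}
\epsilon\beta'\le0.66 .
\end{equation}
Choose a profile whose ratio is at least $\beta_*-\delta$. Its period $L_0$ may
be taken to be at least 10, since passing to a multiple of the period leaves the
ratio unchanged. We now maximize
\begin{equation}
J=Q_L[u]-\beta'C_L[u]
\end{equation}
over all $L\ge L_0$ and all $u$. The maximum is attained (Appendix B), and the
chosen profile shows that
\begin{equation}\label{Jlow}
J_{\max}\ge-2\delta L_0 .
\end{equation}
From here on $(L,u)$ is a maximizer. We first show that it obeys
Eq.~(\ref{main}). If $u$ is constant then $Q_L=0$, so we may assume that it is
not.

{\it The maximizer consists of layers.} For any $w$ of period $L$,
\begin{equation}\label{vary}
J[u+w]-J[u]=\int_0^Ldx\,\psi w+Q_L[w],\qquad
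\psi=-2\phi''*u-\beta'(1-\epsilon),
\end{equation}
where $*$ denotes convolution. The function $\psi$ is real analytic, and its
Fourier series shows that it is not constant. It therefore has finitely many
zeros in a period. Take $u+w$ to be the indicator function of the set $\psi>0$.
Then $\psi w\ge0$ and $Q_L[w]\ge0$, so maximality forces $w=0$ almost
everywhere. Hence $u$ consists of $2n$ alternating heavy and light layers per
period, and $\psi$ vanishes at each interface.

{\it Every layer is thicker than 0.85.} Suppose that a layer $I$ has thickness
$l\le0.85$, and exchange its material for the other one in every period. By
Eq.~(\ref{vary}), maximality requires
\begin{equation}\label{flip}
Q_L[w]\le\int_Idx\,|\psi| ,
\end{equation}
where $\pm w$ is the indicator function of $I$ and its periodic copies. The
layer itself contributes $2[1-\phi(l)]$ to the left side. The copies are more
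than 9 units away, and change this by less than $10^{-3}l^2$. On the right side
we use $\psi''=-2\phi''''*(u-\frac12)$, so that
$|\psi''|\le\int|\phi''''|<20$. Since $\psi$ vanishes at both ends of $I$, we
have $|\psi|\le10y(l-y)$ at a distance $y$ from one end, and the integral is at
most $5l^3/3$. Thus Eq.~(\ref{flip}) implies
\begin{equation}
\frac{2(1-e^{-l^2})}{l^2}\le\frac{5l}{3}+10^{-3}.
\end{equation}
The left side decreases with $l$ and exceeds $1.424$ at $l=0.85$, while the
right side is below $1.418$ for $l\le0.85$. This is a contradiction.

{\it Every light layer is thicker than 1.4.} Take a light layer of thickness
$l$. Let $y_j$ be the total thickness of the $j$ layers next to it on the left,
and $z_k$ that of the $k$ layers next to it on the right, with $y_0=z_0=0$.
Widening this layer in every period increases $L$, and so is an allowed
variation. Hence $\partial Q_L/\partial l\le\epsilon\beta'$. With
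$h(x)=-\phi'(x)=2xe^{-x^2}$, Eqs.~(\ref{layers}) and (\ref{pressure}) turn this
into
\begin{equation}\label{force}
\sum_{j\ge0}(-1)^jB(l+y_j)\le0.33,\qquad
B(x)=\sum_{k\ge0}(-1)^kh(x+z_k).
\end{equation}
For $x\ge0.85$ the function $h$ is positive and decreasing, so that
\begin{equation}
0\le h(x)-h(x+z_1)\le B(x)\le h(x).
\end{equation}
For $x\ge1.7$ the function $\phi''$ is also positive and decreasing, so that
$B'(x)=-\sum_k(-1)^k\phi''(x+z_k)\le0$. The terms with $j\ge2$ in
Eq.~(\ref{force}) therefore have a nonnegative sum. Dropping them, and using
$y_1,z_1>0.85$, we get
\begin{equation}\label{boot}
h(l)\,[1-2\vartheta(l)]\le0.33,\qquad
\vartheta(l)=\frac{h(l+0.85)}{h(l)}
=\left(1+\frac{0.85}{l}\right)e^{-1.7l-0.7225}.
\end{equation}
Because $\vartheta$ is decreasing, a known bound $l>c\ge0.85$ gives
$h(l)\le0.33/[1-2\vartheta(c)]$. Because $h$ is decreasing, this is a new lower
bound on $l$. Starting from $c=0.85$, three applications give in turn $l>1.15$,
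$l>1.35$, and $l>1.4$, as shown in Eq.~(\ref{table}).

{\it Concavity.} Let ${\cal K}$ be the convex set of all $(l_1,\dots,l_{2n})$
whose heavy layers are at least $0.85$ and whose light layers are at least
$1.4$. The second derivative of Eq.~(\ref{layers}) in a direction $\xi$ is given
by
\begin{equation}\label{hess}
\frac12Q_L''=-E+\sum_{m\ge2}(-1)^m\sum_{i=1}^{2n}
\phi''(l_i+\dots+l_{i+m-1})\,(\xi_i+\dots+\xi_{i+m-1})^2,
\end{equation}
with $E=\sum_{i=1}^{2n}\phi''(l_i)\xi_i^2$. On ${\cal K}$ all the values of
$\phi''$ that occur are positive. Thus $E>0$ for $\xi\ne0$, and the terms with
odd $m$ can be dropped in an upper bound. For a block of $m=2k$ layers of total
thickness $X$, the Schwarz inequality gives
\begin{equation}\label{schwarz}
\phi''(X)\Big(\sum_j\xi_j\Big)^2\le
\left[\sum_j\frac{\phi''(X)}{\phi''(l_j)}\right]\sum_j\phi''(l_j)\xi_j^2 ,
\end{equation}
with the sums running over the block. The ratio $\phi''(x+y)/\phi''(x)$
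decreases in both $x$ and $y$ for $x,y\ge0.85$. The square bracket is therefore
largest when the $k$ heavy and $k$ light layers all have their least allowed
thickness, and it is at most
\begin{equation}
k\,\phi''(2.25k)\left[\frac1{\phi''(0.85)}+\frac1{\phi''(1.4)}\right]
<3.54\,k\,\phi''(2.25k).
\end{equation}
Counted with multiplicity, each layer occurs $2k$ times in the $2n$ blocks of
length $2k$. Consequently
\begin{equation}\label{concave}
\frac12Q_L''\le-E\Big[1-7.08\sum_{k\ge1}k^2\phi''(2.25k)\Big]\le-0.17\,E ,
\end{equation}
and $Q_L$ is strictly concave on ${\cal K}$, for every $n\ge1$.

We can now complete the proof. The maximizer lies in ${\cal K}$, and so do its
$n$ cyclic shifts by an even number of layers, all of which have the same $Q_L$.
Their average is a simple stack, with $a$ and $b$ the mean heavy and light
thicknesses. Concavity and Eq.~(\ref{beta}) give
\begin{equation}\label{jensen}
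Q_L[u]\le nQ_{\rm s}(a,b)\le\beta\,n(a+\epsilon b)=\beta\,C_L[u].
\end{equation}
Combining this with Eq.~(\ref{Jlow}), we find
\begin{equation}
-2\delta L_0\le J_{\max}\le(\beta-\beta')C_L[u]\le-(\beta_*-\beta)\,\epsilon L_0 .
\end{equation}
Thus $\beta_*-\beta\le2\delta/\epsilon$. Letting $\delta\to0$ gives
$\beta_*=\beta$, which is Eq.~(\ref{main}) for all profiles.

The argument also settles the case of equality. A profile that saturates
Eq.~(\ref{main}), taken with a period of at least 10, maximizes $J$ with
$\delta=0$. All the steps above apply to it, and strict concavity makes it a
simple stack. Its thicknesses lie in the interior of the domain in
Eq.~(\ref{beta}), and maximize the strictly concave function
$Q_{\rm s}-\beta(a+\epsilon b)$ there. The optimal periodic profile is therefore
unique up to translation, and is fixed by
\begin{equation}\label{stat}
\frac{\partial Q_{\rm s}}{\partial a}=\beta,\qquad
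\frac{\partial Q_{\rm s}}{\partial b}=\epsilon\beta,\qquad
Q_{\rm s}=\beta(a+\epsilon b).
\end{equation}
Since $Q_{\rm s}$ is symmetric in $a$ and $b$, the two thicknesses differ
whenever $\epsilon<1$, and they are equal for $\epsilon=1$.

\section{Calculation of the largest stochasticity parameter}

We begin with a body restricted only by Eq.~(\ref{D}), so that cavities and
disconnected parts are allowed. Since $\Delta_m\ge0$, Eqs.~(\ref{stack}) and
(\ref{beta}) show that for all $\epsilon$
\begin{equation}\label{beta0}
\beta(\epsilon)\le\beta_0=\max_{a>0}\frac{2(1-e^{-a^2})}{a}=1.2763\ldots
\end{equation}
The maximum is at the positive root $a_0=1.1209\ldots$ of $e^{a^2}=1+2a^2$. Let
$0\le u\le1$ have compact support, and repeat it with a large period $L$.
Equation (\ref{main}) gives $Q_L\le\beta_0(\int u+\epsilon L)$. Letting first
$\epsilon\to0$ and then $L\to\infty$, we get $Q[u]\le\beta_0\int u$. Applying
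this to $u=v_{{\bf x}_\perp}/D_2$ in Eq.~(\ref{reduce}) gives our first bound,
\begin{equation}\label{A}
\eta\le2\pi\beta_0\,\lambda rD_2N,\qquad 2\pi\beta_0=8.019\ldots
\end{equation}
By Eq.~(\ref{product}), a square plate of density $D_2$ and thickness
$2a_0r\simeq2.24r$ has exactly $\tau^2$ times this value. Since $\tau\to1$ as
the plate is widened, the constant cannot be lowered. For comparison, simply
replacing $k_z^2e^{-r^2{\bf k}^2}$ by its maximum in Eq.~(\ref{eta}) would give
the constant $(4\pi)^{3/2}/e\simeq16.4$.

We turn to a solid body. Let it fill a region that meets each line parallel to
the $z$ axis in an interval or not at all. Let $V$ be the volume of the region,
and $\Sigma$ the area of its projection along $z$. Inside it the density is
arbitrary, subject to $D_1\le D\le D_2$ with $0<\epsilon=D_1/D_2<1$.

On a chord $[0,L]$ we write $v=D_1\theta+(D_2-D_1)u$, where $\theta$ is the
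indicator function of the chord and $0\le u\le\theta$. On the chord,
$-\phi''*\theta=h(x)+h(L-x)\ge0$. The cross term $-\int u\,(\phi''*\theta)$
therefore lies between 0 and $Q[\theta]\le2$, and we have
\begin{equation}\label{split}
0\le Q[v]-(D_2-D_1)^2Q[u]\le2\,[D_2^2-(D_2-D_1)^2].
\end{equation}
Now extend $u$ with period $L$. The forms $Q[u]$ and $Q_L[u]$ differ by the
contribution of pairs of points on opposite sides of an end of the chord. At
separation $x$ such pairs have measure at most $x$ for each end, so that
\begin{equation}\label{ends}
Q[u]-Q_L[u]\le2\int_{1/\sqrt2}^\infty dx\,x\phi''(x)=4e^{-1/2}<\frac52 .
\end{equation}
Since $C_L[u]=\int v/D_2$, Eqs.~(\ref{main}), (\ref{split}), and (\ref{ends})
give
\begin{equation}
Q[v]\le(1-\epsilon)^2\beta(\epsilon)D_2\int dx\,v+\frac52D_2^2 .
\end{equation}
Substituting into Eq.~(\ref{reduce}), we obtain our second bound,
\begin{equation}\label{B}
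\eta\le2\pi(1-\epsilon)^2\beta(\epsilon)\,\lambda rD_2N
+10\pi\lambda r^2D_2^2\Sigma .
\end{equation}
If the volume is prescribed instead of the mass, we use Eq.~(\ref{main}) in the
form $Q_L\le\beta(1)L$. The same steps, which now also allow $D_1=0$, give
\begin{equation}\label{C}
\eta\le2\pi\beta(1)\,\lambda r(D_2-D_1)^2V+10\pi\lambda r^2D_2^2\Sigma .
\end{equation}
At fixed densities, the surface term in either bound is smaller than the bulk
term by a factor of order $r\Sigma/V$, that is, $r$ divided by the mean
thickness of the body.

Both bulk coefficients are the best possible. To see this, take $n$ heavy layers
separated by $n-1$ light ones, with the optimal thicknesses, on a square base.
For this profile
\begin{equation}
Q[u]=2n[1-\phi(a)]-2\sum_{m=1}^{n-1}(n-m)\Delta_m\ge nQ_{\rm s}(a,b).
\end{equation}
By Eqs.~(\ref{product}), (\ref{stat}), and (\ref{split}), its $\eta$ is at least
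$\tau^2$ times the bulk term, for every $n$. The ratio of $\eta$ to the full
bound thus tends to 1 as $n$ and $S/r$ grow.

Numerical values follow from Eq.~(\ref{stat}). To the accuracy quoted, it is
enough to keep $Q_{\rm s}\simeq2[1-\phi(a)-\phi(b)+2\phi(a+b)]$, which gives
\begin{equation}\label{values}
\begin{array}{l|ccc}
 & \beta & \text{heavy layer }2ar & \text{light layer }2br\\ \hline
\epsilon=0.307 & 0.841 & 2.74\,r & 3.66\,r\\
\epsilon=1\ \text{(fixed volume)} & 0.529 & 3.15\,r & 3.15\,r
\end{array}
\end{equation}
The last line provides a check. If one imposes $a=b$, mass and volume are
proportional, and the best thickness for $r=10^{-5}$ cm is $0.315\,\mu$m. The
numerical optimization of finite stacks in Ref.~\cite{cvb} gave $0.31$ and
$0.32\,\mu$m.

\section{Discussion}

We have obtained the visibility in the unexpanded CSL model, Eq.~(\ref{vis}),
and the sharp limits (\ref{A}), (\ref{B}), and (\ref{C}) on the stochasticity
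parameter. Together, Eqs.~(\ref{sandwich}) and (\ref{A}) show that for every
mirror, harmonic environment, and initial state
\begin{equation}
\Lambda\le\pi\beta_0\,\lambda rD_2N\int_0^tds\,d(s)^2 .
\end{equation}
For an undamped mirror observed after one period, the integral is
$6\pi\kappa^2\hbar/M\omega_m^2$. The mass then cancels, leaving
\begin{equation}\label{final}
\Lambda\le\Lambda_{\max}
=6\pi^2\beta_0\,\kappa^2\,\frac{\hbar\lambda rD_2}{m_0\omega_m^2}.
\end{equation}
By Eqs.~(\ref{sandwich}) and (\ref{zeta}), the plate of Section VI has
$\Lambda\ge(\tau^2-0.26\,\ell^2/r^2)\Lambda_{\max}$. At fixed $\kappa$ and
$\omega_m$, widening the plate sends $\tau\to1$ and $\ell\to0$. Hence
$\Lambda_{\max}$ is the exact supremum of the CSL damping exponent over all
rigid mirrors of density at most $D_2$.

Take the standard values $\gamma=10^{-30}\,{\rm cm^3\,s^{-1}}$ and $r=10^{-5}$
cm, a period of 2 ms, and the density of osmium,
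$D_2=1.36\times10^{25}\,{\rm cm^{-3}}$. Then
$\Lambda_{\max}\simeq1.5\times10^{-5}\kappa^2$. The smallness of the effect,
found in Ref.~\cite{abi} for one cube, therefore persists at $\kappa\sim1$ for
every size, shape, and composition of the mirror. At equal mass and equal
maximum density, Eqs.~(\ref{cube}) and (\ref{A}) show that the largest possible
gain over a cube of side $S\gg r$ is $\beta_0S/4r$, or about 32 for
$S=10\,\mu$m.

The bounds also apply to force noise experiments. There the CSL noise is
$\hbar^2\eta$ and the thermal noise is proportional to $M$ \cite{nhh,cvb}, so
that $\eta/N$ is again the quantity to maximize. The test mass of
Ref.~\cite{vinante} had layers of WO$_3$ and SiO$_2$, for which
$\epsilon=0.307$, with a mean thickness of 370 nm. At $r=10^{-5}$ cm, equal
layers of this thickness give $Q_{\rm s}/(a+\epsilon b)=0.773$. The best equal
layers give $0.809$, and the optimum in Eq.~(\ref{values}) is $0.841$. The bulk
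signal per unit mass of that experiment can thus be raised by about 9 percent,
and no solid arrangement of the two materials can raise it further.

Our results share the physical assumptions of Ref.~\cite{abi}: a rigid body in
translation, a continuum density, and white, nondissipative collapse noise. They
do not cover internal vibrations or rotations. Within these assumptions, further
requirements on a real mirror, such as high reflectivity, can only lower the
attainable effect.

\appendix
\section{Gaussian formulas}

The derivatives of $\phi(x)=e^{-x^2}$ used in the text are
\begin{equation}
\phi''=(4x^2-2)\phi,\qquad \phi'''=4x(3-2x^2)\phi,\qquad
\phi''''=(16x^4-48x^2+12)\phi .
\end{equation}
For $x>1/\sqrt2$ we have $\phi''>0$, so that $h=-\phi'$ decreases. For
$x>\sqrt{3/2}$ the function $\phi''$ itself decreases. On $x>1/\sqrt2$ the
function $\ln\phi''=\ln(4x^2-2)-x^2$ is concave. The last fact shows that
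$\phi''(x+y)/\phi''(x)$ decreases in $x$, and the one before it shows that this
ratio decreases in $y$, when $x,y\ge0.85$.

The odd function $\phi'''$ has its extrema on the positive axis at
$x_\pm^2=(3\pm\sqrt6)/2$, where
$|\phi'''|=4\sqrt6\,x_\pm e^{-x_\pm^2}$. These two values are below $3.91$ and
$1.07$. The total variation of $\phi'''$ is four times their sum, so that
\begin{equation}
\int dx\,|\phi''''|<4(3.91+1.07)<20 .
\end{equation}
In Eq.~(\ref{flip}), the periodic copies contribute at most
$2l^2\sum_{j\ge1}\phi''(10j-0.85)<10^{-3}l^2$ in absolute value. We also used
there $\phi(0.85)<0.48554$.

The three applications of Eq.~(\ref{boot}), each leading from $l>c$ to $l>c'$,
rest on the following bounds:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
c & \vartheta(c) & 0.33/[1-2\vartheta(c)] & c' & h(c')\\ \hline
0.85 & <0.229 & <0.609 & 1.15 & >0.612\\
1.15 & <0.120 & <0.435 & 1.35 & >0.436\\
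1.35 & <0.080 & <0.393 & 1.40 & >0.394
\end{array}
\end{equation}
Finally, Eq.~(\ref{concave}) uses
\begin{equation}
\phi''(0.85)>0.432,\qquad \phi''(1.4)>0.822,\qquad \phi''(2.25)<0.1156,\qquad
\sum_{k\ge2}k^2\phi''(2.25k)<10^{-6}.
\end{equation}
In the last sum the first term is $316\,e^{-20.25}<5.1\times10^{-7}$, and each
later term is less than $10^{-9}$ times the preceding one.

\section{Existence of the maximizer}

By the definition of $\beta_*$, the functional of Section V obeys
$J\le-\delta C_L\le-\delta\epsilon L$. Along a maximizing sequence the periods
are therefore bounded, and we may assume that they converge to some $L\ge L_0$.
Rescale each profile to period 1. The functions with $0\le u\le1$ form a closed,
bounded, convex subset of $L^2(0,1)$, so a subsequence converges weakly to a
member of this set. Each Fourier coefficient then converges, and so does $C_L$.
The coefficients are bounded by 1. The weights in the series (\ref{QL}) have a
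summable majorant, because the periods stay in a compact subset of $(0,\infty)$.
Hence $Q_L$ converges as well, and the limit attains the supremum of $J$.

\end{document}
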